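# Exact minimax and adaptive rates for inverse problems of Jacobi type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a function from its noisy image under an operator whose singular functions are Jacobi polynomials. For every Jacobi weight, every Besov ball and every $\mathbb L_p$ loss with $1\le p\le\infty$, we decide whether the minimax risk tends to zero and, when it does, find its order up to constant factors. We also determine the exact price of adaptation. One needlet estimator attains the best adaptive rate for all these balls and losses at once. In Wicksell's problem this rate can be strictly slower than the minimax rate, even for quadratic loss.

## 1. Introduction

Suppose that a function $f$ is observed through $Y_\varepsilon=Kf+\varepsilon\dot W$, where the singular value decomposition (SVD) of $K$ is given by Jacobi polynomials. For this model Kerkyacharian, Petrushev, Picard and Willer [9] introduced the estimator NEED-D, which thresholds coefficients in a needlet frame built on the SVD basis. Their main result, Theorem 3, bounds its $\mathbb L_p$ risk by $\varepsilon^\mu$ times a power of $\log(1/\varepsilon)$. It assumes $1<p<\infty$, Jacobi parameters larger than $-1/2$, and enough smoothness. Willer [19] proved that the exponent $\mu$ is optimal.

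To our knowledge the logarithmic gap between these bounds has remained open. Similar gaps occur for the Radon transform [7] and for operators with a singular point [15]. More is known in spatially homogeneous models: see [12, 14] for direct observations, and Johnstone and Paul [6] for exact quadratic rates under a wavelet-vaguelette decomposition.

We close the gap and remove the restrictions on the parameters. In the setting of [9], we find the following.

- Off one critical surface, the minimax rate contains no logarithm. On that surface we find the exact power.
- When an endpoint of the interval governs the risk, adaptation has a logarithmic price, although the loss is global.
- Uniform consistency can hold on Besov balls which are unbounded in $\mathbb L_p$.

The estimator groups needlets by their distance to the endpoints and uses rank-dependent thresholds in each group. Such thresholds go back to [1, 2] and are used in [6]. Letting thresholds grow away from a critical level is an idea of [5]. We sum over levels by an argument of Temlyakov type, as in [10], and the lower bound for adaptation uses the two-point method of [3, 13]. An estimator serving all $p$ at once was built for direct regression in [17].

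Section 2 presents the model and Section 3 the needlets and the algorithm. The results are stated in Section 4 and proved in Sections 5 and 6. An appendix contains the needlet estimates.

## 2. Inverse models

### 2.1. The model

For $\alpha,\beta>-1$, let $\gamma=\gamma_{\alpha,\beta}$ be the probability measure on $[-1,1]$ with density proportional to $(1-x)^\alpha(1+x)^\beta$. Let $(P_k)$ be its orthonormal polynomials and $\langle\cdot,\cdot\rangle$ its inner product. In the SVD bases the observation is
$$Y_k=b_k\langle f,P_k\rangle+\varepsilon\xi_k,\quad k\ge0,\qquad b_k\asymp(1+k)^{-\nu},\quad \nu>-\tfrac12,$$
with independent standard Gaussian $\xi_k$ and $f\in\mathbb L_1(\gamma)$.

The loss may have its own weight $\gamma'=\gamma_{\alpha',\beta'}$, with $\alpha',\beta'>-1$. We write $\|\cdot\|_p$ for the norm of $\mathbb L_p(\gamma')$, fix $1\le u<\infty$, and put
$$\mathcal R(\tilde f,f)=\big(\mathbb E_f\|\tilde f-f\|_p^u\big)^{1/u}.$$
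The setting of [9] is $\gamma'=\gamma$ and $u=p$. Throughout, $0<\varepsilon\le 1/2$ and $L=\log_2(1/\varepsilon)$. Constants in $\lesssim$ and $\asymp$ may depend on the fixed parameters, but not on $\varepsilon$ or $f$.

### 2.2. Two examples

*Deconvolution.* If $\alpha=\beta=-1/2$, then $(P_k)$ becomes the cosine basis under $x=\cos\theta$, and $K$ is a convolution of even periodic functions.

*Wicksell's problem.* Here $(\alpha,\beta)=(0,1)$, $\nu=1/2$, and the unknown is $x^2f(2x^2-1)$ on $[0,1]$; see [9, §2.1.2]. For $p<\infty$, its natural norm in $\mathbb L_p(dx/4x)$ is a multiple of $\|f\|_p$ with $(\alpha',\beta')=(0,p-1)$. This is why we allow $\gamma'\ne\gamma$.

## 3. Needlets and thresholding

### 3.1. Needlets and Besov balls

We work in the variable $t=\arccos x/\arccos(-1)\in[0,1]$. The density of $\gamma$ is then comparable to $t^{d_+-1}(1-t)^{d_--1}$, where $d_+=2\alpha+2$ and $d_-=2\beta+2$. We define $d'_\pm$ likewise for $\gamma'$. Both measures are doubling.

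We follow [16], with the spectral parameter $\tau_k=\sqrt{k(k+\alpha+\beta+1)}$ of [4]. Choose even $C^\infty$ functions $g_0,g\ge0$ such that $g_0=1$ on $[0,1/2]$, $g_0=0$ on $[1,\infty)$, and $g^2=g_0^2-g_0^2(2\,\cdot)$. Put $g_j=g(2^{-j}\cdot)$ for $j\ge1$.

Let $\mathbb Z_j$ be the set of nodes of the Gauss quadrature for $\gamma$ with $2^{j+2}-2$ points, and let $\omega_\eta$ be the weights. Nodes of different levels are regarded as distinct, and $j$ denotes the level of $\eta$. The needlets are
$$\psi_\eta=\omega_\eta^{1/2}\sum_k g_j(\tau_k)P_k(\eta)P_k .$$
Only degrees $k\le2^j$ with $1+k\asymp2^j$ occur; we call them the band of level $j$. The quadrature is exact on products of two such polynomials. With $f_\eta=\langle f,\psi_\eta\rangle$, this gives (see Section 7)
$$\Big\|\sum_{\eta\in\mathbb Z_j}x_\eta\psi_\eta\Big\|_{\mathbb L_2(\gamma)}\le\|x\|_{\ell_2},\qquad f=\sum_{j\ge0}\sum_{\eta\in\mathbb Z_j}f_\eta\psi_\eta\quad\text{in }\mathbb L_1(\gamma).\tag{1}$$

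For $s\in\mathbb R$ and $0<\pi,r\le\infty$, set
$$\|x\|_{s,\pi,r}=\Big\|\Big(2^{js}\big\|(\omega_\eta^{1/\pi-1/2}x_\eta)_{\eta\in\mathbb Z_j}\big\|_{\ell_\pi}\Big)_{j\ge0}\Big\|_{\ell_r},\qquad \|f\|_{s,\pi,r}=\|(f_\eta)\|_{s,\pi,r},$$
and $B=\{f\in\mathbb L_1(\gamma):\|f\|_{s,\pi,r}\le1\}$. Up to equivalence, this is the norm of the space $\widetilde B^s_{\pi,r}$ of [9].

### 3.2. Cells and blocks

Assign to each endpoint the $2^{j+1}-1$ nodes of $\mathbb Z_j$ that come first when counted from it. We describe the endpoint $t=0$ and drop the index $\pm$; the other is symmetric.

The $k$th node receives the cell $I_\eta=2^{-j-2}[k,k+1)$, which lies within $O(2^{-j})$ of it. For $i,l\ge0$, the *block* $(i,l)$ consists of the nodes of level $j=i+l$ with $2^l\le k<2^{l+1}$. Their cells tile $\Omega_i=[2^{-i-2},2^{-i-1})$, and
$$\omega_\eta\asymp2^{-id-l},\qquad\gamma'(I_\eta)\asymp2^{-id'-l}.\tag{2}$$

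**Lemma 1.** *Let $1\le p\le\infty$. When $p=\infty$, assume in (a) and (b) that all nodes have the same level.*

*(a) If $x_\eta\ge0$, then $\|\sum x_\eta|\psi_\eta|\|_p\lesssim\|\sum x_\eta\omega_\eta^{-1/2}1_{I_\eta}\|_p$.*

*(b) There are constants $A,j_0$ such that, for any finite set of nodes of levels at least $j_0$ whose intervals $U_\eta=\{t:|t-\eta|\le A2^{-j}\}$ are disjoint,*
$$\Big\|\sum x_\eta\psi_\eta\Big\|_p\gtrsim\big\|\big(x_\eta\omega_\eta^{-1/2}\gamma'(I_\eta)^{1/p}\big)\big\|_{\ell_p}.$$

*(c) For finite sums, $\|\sum x_\eta\psi_\eta\|_{s,\pi,r}\lesssim\|x\|_{s,\pi,r}$.*

### 3.3. The algorithm

Let $\sigma_j=C_02^{j\nu}$, with $C_0$ so large that $\sigma_jb_k\ge1$ on the band of level $j$. Put
$$y_\eta=\frac1{\varepsilon\sigma_j}\sum_k\frac{Y_k}{b_k}\langle\psi_\eta,P_k\rangle=\theta_\eta+z_\eta,\qquad\theta_\eta=\frac{f_\eta}{\varepsilon\sigma_j}.$$
By (1), the centered Gaussian vector $(z_\eta)_{\eta\in\mathbb Z_j}$ has covariance at most the identity.

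Fix $\kappa^2\ge12+8u(2\nu+\max\{1,d_+,d_-\})$ and, for each endpoint, an integer $J\ge0$. In block $(i,l)$, rank the $|y_\eta|$ in decreasing order. If $\eta$ has rank $k$, set
$$\hat\theta_\eta=\operatorname{sign}(y_\eta)\,(|y_\eta|-\lambda_k)_+,\qquad\lambda_k=\kappa\Big(1+\log\frac{2^l}k+\frac{|i-J|}k\Big)^{1/2}.$$
The estimator is $\hat f=\sum_j\sum_{\eta\in\mathbb Z_j}\varepsilon\sigma_j\hat\theta_\eta\psi_\eta$. Under the hypotheses of our upper bounds, this series almost surely converges in measure. We write $\hat f_0$ when $J=0$ at both endpoints. The estimator $\hat f_0$ does not depend on $s,\pi,r,p$ or $\gamma'$.

## 4. Minimax and adaptive rates

### 4.1. Three configurations

Fix an endpoint and define:

| $X$ | $a_X$ | $c_X$ |
|---|---|---|
| $D$ (dense) | $\nu+\frac12$ | $s+\nu+\frac12$ |
| $S$ (sparse) | $\nu+\frac12-\frac1p$ | $s+\nu+\frac12-\frac1\pi$ |
| $E$ (endpoint) | $\nu+\frac d2-\frac{d'}p$ | $s+\nu+\frac d2-\frac d\pi$ |

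These exponents describe signals of level $j$ with coefficients at the noise level. Such a signal may use many interior needlets ($D$), one interior needlet ($S$), or the needlet nearest the endpoint ($E$). Its $\mathbb L_p$ norm is then of order $\varepsilon2^{ja_X}$ and its Besov norm of order $\varepsilon2^{jc_X}$.

Consider the condition

**(A1)** $c_X>a_X$ whenever $a_X>0$.

If it holds, put
$$\rho=\max_{a_X>0}\frac{a_X}{c_X}\in(0,1),\qquad\mu=1-\rho,\qquad\Delta_X=\rho c_X-a_X,\qquad\mathcal A=\{X:\Delta_X=0\}.$$
The endpoint is *admissible* if (A1) holds together with

**(A2)** either $\Delta_X>0$ whenever $a_X\le0$, or else $a_E<0$, $\Delta_E=\Delta_D=0<\Delta_S$ and $r\le\rho p$.

We call the second alternative the *exceptional case*. Admissibility is automatic if $c_X>a_X$ for all three $X$. For an admissible endpoint, let $\Lambda=\sqrt L$ if $S\in\mathcal A$ and $\Lambda=1$ otherwise, and let
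$$\chi=\begin{cases}0&\text{if }\#\mathcal A=1,\\ (1/p-\rho/r)_+&\text{if the }c_X,\ X\in\mathcal A,\text{ are not all equal},\\ (1/p-\rho/\pi)_+&\text{otherwise.}\end{cases}$$
The endpoint is *dominant* if $E\in\mathcal A$, $S\notin\mathcal A$ and $a_E>0$. Define
$$\varphi=(\varepsilon\Lambda)^\mu L^\chi,\qquad\varphi^*=\begin{cases}\varphi\vee(\varepsilon\sqrt L)^\mu&\text{if the endpoint is dominant},\\ \varphi&\text{otherwise.}\end{cases}$$

### 4.2. Results

In both theorems $\alpha,\beta,\alpha',\beta'>-1$, $\nu>-1/2$, $s\in\mathbb R$, $0<\pi,r\le\infty$ and $1\le p\le\infty$. Indices $\pm$ refer to the two endpoints.

**Theorem 1.** *(i) If both endpoints are admissible, then, as $\varepsilon\to0$,*
$$\inf_{\tilde f}\sup_{f\in B}\mathcal R(\tilde f,f)\asymp\varphi_+\vee\varphi_-.$$
*The rate is attained by $\hat f$, with $J=\lfloor L/c_E\rfloor$ at a dominant endpoint and $J=0$ otherwise.*

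*(ii) If an endpoint is not admissible, the minimax risk is bounded below by a positive constant independent of $\varepsilon$.*

**Theorem 2.** *Suppose both endpoints are admissible.*

*(i) We have $\sup_{f\in B}\mathcal R(\hat f_0,f)\lesssim\varphi_+^*\vee\varphi_-^*$ and $\mathcal R(\hat f_0,0)\lesssim\varepsilon$.*

*(ii) If $\mathcal R(\tilde f,0)\lesssim\varepsilon^{(\mu_+\wedge\mu_-)+\delta}$ for some $\delta>0$, then $\sup_{f\in B}\mathcal R(\tilde f,f)\gtrsim\varphi_+^*\vee\varphi_-^*$ as $\varepsilon\to0$.*

The zero function lies in every ball. Part (ii) therefore applies to any estimator which is minimax up to logarithms on a sufficiently smooth ball. In this sense $\varphi_+^*\vee\varphi_-^*$ is the best adaptive rate.

In the setting of [9] the theorems read as follows.

**Corollary 1.** *Let $\gamma'=\gamma$, $\alpha\ge\beta>-1/2$, $d=2\alpha+2$ and $s>d(1/\pi-1/p)_+$. Put*
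$$\mu_D=\frac s{s+\nu+\frac12},\qquad\mu_E=\frac{s-d(\frac1\pi-\frac1p)}{s+\nu+d(\frac12-\frac1\pi)},\qquad\Theta=s\Big(\frac dp-\frac{d-1}2\Big)-d\Big(\nu+\frac12\Big)\Big(\frac1\pi-\frac1p\Big).$$
*The exact rates are the following, where $\mu=\mu_D=\mu_E$ when $\Theta=0$.*

| Region | Minimax rate | Adaptive rate |
|---|---|---|
| $\Theta>0$ | $\varepsilon^{\mu_D}$ | $\varepsilon^{\mu_D}$ |
| $\Theta<0$ | $\varepsilon^{\mu_E}$ | $\varepsilon^{\mu_E}L^{\mu_E/2}$ |
| $\Theta=0,\ p\ne\pi$ | $\varepsilon^\mu L^{(1/p-(1-\mu)/r)_+}$ | $\varepsilon^\mu L^{\max\{\mu/2,\ 1/p-(1-\mu)/r\}}$ |
| $\Theta=0,\ p=\pi$ | $\varepsilon^\mu L^{\mu/p}$ | $\varepsilon^\mu L^{\mu/2}$ |

*Proof.* Both endpoints are admissible since $c_X>a_X$ for all $X$. Take $\rho=\rho_+$, and let $\Delta(x)$ be $\Delta_E$ with $d=d'$ replaced by $x$. This function is affine, with $\Delta(0)=\Delta_D+\mu/2>0$ and $\Delta(d)\ge0$. Hence $\Delta_S=\Delta(1)>0$, and $\Delta(d_-)>0$ if $\beta<\alpha$. So only $D$ and the endpoint $t=0$ matter. Finally $\Theta=a_Dc_E-a_Ec_D$, and when $\Theta=0$ we have $c_D=c_E$ exactly if $p=\pi$. ∎

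*Remarks.*

1. For $u=p$, Theorem 3 of [9] gives $\varepsilon^\mu L^{\mu/2+(p-1+a)/p}$ with $0\le a\le2$, and its proof gives $a\ge1$ when $\Theta=0$. Our adaptive rate is always smaller by a factor of at least $L^{1-1/p}$. The hypothesis $s>\frac12-d(\frac12-\frac1\pi)$ of [9] is not needed.

2. Take Wicksell's problem with $p=2$ and $\pi=1$. For $2<s<4$ the minimax rate is $\varepsilon^{(2s-4)/(2s-3)}$, and no adaptive estimator attains it. For $s=4$ adaptation is free if and only if $r\ge2$. For $s>4$ it is always free.

3. Take $\gamma'=\gamma=\gamma_{0,1}$, $\nu=1/2$, $\pi=1$, $p=4/3$ and $2/3<s<1$. Then $a_E>c_E$ at $t=1$, so $B$ is unbounded in $\mathbb L_p$. Yet both endpoints are admissible, and the rate is $\varepsilon^{s/(s+1)}$.

4. For deconvolution with $\gamma'=\gamma$, the rows $E$ and $S$ coincide, so adaptation is free. On the critical line $s=(\nu+\frac12)(\frac p\pi-1)$, with $p<\infty$ and $s>\frac1\pi-\frac1p>0$, the rate is $(\varepsilon\sqrt L)^\mu L^{(1-\pi/r)_+/p}$. For $p=2$ this agrees with [6].

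5. For a ball of radius $M$, replace $\varepsilon$ by $\varepsilon/M$ and multiply the rates by $M$. The estimator $\hat f_0$ does not use $M$. We do not determine sharp constants. ◇

## 5. Proof of the upper bounds

The error is a sum of two contributions, so we fix one endpoint. Here $J$ is either $0$ or the value in Theorem 1. Put $e=\hat\theta-\theta$ and, for a nonnegative array $h$,
$$\mathcal N(h)=\Big\|\sum\varepsilon\sigma_jh_\eta|\psi_\eta|\Big\|_p .$$
This functional is monotone and countably subadditive. By (1) it suffices to bound the $u$th moment of $\mathcal N(|e|)$. This also proves the convergence of the series defining $\hat f$.

For a triple $v=(i,n,m)$ of nonnegative integers, write $|v|=i+n+m$ and $a\cdot v=ia_E+na_D+ma_S$. Define $c\cdot v$ and $\Delta\cdot v$ likewise. By (2), for $\eta$ in block $(i,n+m)$,
$$\sigma_j\omega_\eta^{-1/2}\big(2^n\gamma'(I_\eta)\big)^{1/p}\asymp2^{a\cdot v},\qquad2^{js}\sigma_j\omega_\eta^{1/\pi-1/2}2^{n/\pi}\asymp2^{c\cdot v}.\tag{3}$$
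So if $h\le H$ is supported on at most $2^n$ nodes of this block, Lemma 1(a) gives $\mathcal N(h)\lesssim\varepsilon2^{a\cdot v}H$. We shall also use the identity
$$x2^{a\cdot v}=x^\mu\,(x2^{c\cdot v})^\rho\,2^{-\Delta\cdot v},\qquad x>0.\tag{4}$$

### 5.1. One block

Write $x_k^*$ for the $k$th largest modulus of a vector $x$ on a block, and put $k'=\lceil k/2\rceil$. Then $(x+y)^*_k\le x^*_{k'}+y^*_{k'}$. Call a block *good* if $z^*_{k'}\le\lambda_k$ for all $k\le2^l$, and *bad* otherwise.

**Lemma 2.** *Block $(i,l)$ is bad with probability at most $2^{-(\kappa^2/8-1)(l+|i-J|)}$. On a good block, $e_k^*\le3\lambda_k$ for all $k$, and $\|e\|_{\ell_\pi}\lesssim\|\theta\|_{\ell_\pi}$.*

*Proof.* If $z^*_{k'}>\lambda_k$, some signed sum of $k'$ coordinates exceeds $k'\lambda_k$. Each such sum has variance at most $k'$. Their number is
$$2^{k'}\binom{2^l}{k'}\le\exp\{3k'(1+\log(2^l/k))\}\le\exp(k'\lambda_k^2/4).$$
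Thus $\mathbb P(z^*_{k'}>\lambda_k)\le\exp(-k\lambda_k^2/8)$. Since $k\lambda_k^2\ge\kappa^2(\log2^l+|i-J|)$, summing over $k$ proves the first claim.

The thresholds decrease, so $(\hat\theta-y)^*_{k'}\le\lambda_{k'}\le\sqrt2\lambda_k$. On a good block this gives $e^*_k\le(\sqrt2+1)\lambda_k$. Also $y_k^*\le\theta^*_{k'}+\lambda_k$, so the coordinate of rank $k$ satisfies $|\hat\theta_\eta|\le\theta^*_{k'}$. Hence $\|\hat\theta\|_{\ell_\pi}\le2^{1/\pi}\|\theta\|_{\ell_\pi}$. ∎

### 5.2. Bad blocks

On any block $|e_\eta|\le\lambda_1+z_1^*$, and the $\mathbb L_{2u}(\mathbb P)$ norm of this bound is $\lesssim(1+l+|i-J|)^{1/2}$. By the Minkowski and Cauchy–Schwarz inequalities, the bad blocks contribute to the risk at most a constant times
$$\varepsilon\sum_{i,l}2^{ia_E+la_D}(1+l+|i-J|)^{1/2}\,2^{-(\kappa^2/8-1)(l+|i-J|)/(2u)}\lesssim\varepsilon2^{Ja_E}.$$
Here we used $(\kappa^2/8-1)/(2u)>\max\{a_D,a_E\}$, and that $a_E>0$ if $J>0$. For both choices of $J$ the bound is at most $\varepsilon^\mu$.

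If $f=0$, then $e$ vanishes on good blocks. This proves $\mathcal R(\hat f_0,0)\lesssim\varepsilon$.

### 5.3. Good blocks

From now on we replace $e$ by $0$ on bad blocks, and all estimates are deterministic. Let $Q_v$ be the set of nodes of block $(i,n+m)$ whose rank for $|e|$ lies in $[2^n,2^{n+1})$. These sets partition the nodes. Let $H_v=e^*_{2^n}$ be the maximum of $|e|$ on $Q_v$. By Lemma 2,
$$H_v\le3\kappa\big(\sqrt{1+m}+2^{-n/2}\sqrt{|i-J|}\big).\tag{5}$$
Put $R_v=\varepsilon2^{c\cdot v}H_v$ and $\bar R_j=\|(R_v)_{|v|=j}\|_{\ell_\pi}$. In each block, $\|(2^{n/\pi}e^*_{2^n})_n\|_{\ell_\pi}\le2^{1/\pi}\|e\|_{\ell_\pi}$. Lemma 2 and (3) therefore give
$$\|(\bar R_j)\|_{\ell_r}\lesssim1,\qquad\text{and in particular }R_v\lesssim1.\tag{6}$$

We split $|e|=h+h'$. If $S\in\mathcal A$, take $h'=0$; recall that $J=0$ in this case. Otherwise take $h=\min\{|e|,3\kappa\sqrt{1+m}\}$ on $Q_v$. In both cases, on $Q_v$,
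$$h\le H_v,\qquad h\lesssim\Lambda G_v,\qquad G_v^2=\begin{cases}1+|v|/L&\text{if }S\in\mathcal A,\\1+m&\text{otherwise.}\end{cases}\tag{7}$$
We show that $\mathcal N(h')$ accounts for the price of adaptation and that $\mathcal N(h)\lesssim\varphi$.

### 5.4. The term $h'$

Let $T_i=2^{b(i-i_0)}$, with fixed $b\ne0$ and any real $i_0$. For $\Gamma\ge1$, splitting the sum at $T_i=\Gamma^{-1/2}$ gives
$$\sum_i\min\big\{T_i^\rho\sqrt{\Gamma+|i-i_0|},\ T_i^{-\mu}\big\}\lesssim\Gamma^{\mu/2}.\tag{8}$$

Assume $S\notin\mathcal A$. On $Q_v$, (5) and (6) give
$$h'\lesssim\min\{2^{-n/2}\sqrt{|i-J|},\ \varepsilon^{-1}2^{-c\cdot v}\}.$$
Apply (4) with $x=\varepsilon2^{-n/2}$, and write $T=x2^{c\cdot v}$. We obtain
$$\mathcal N(h')\lesssim\varepsilon^\mu\sum_{n,m}2^{-n\mu/2-m\Delta_S}\sum_{i\ge0}2^{-i\Delta_E}\min\{T^\rho\sqrt{|i-J|},\ T^{-\mu}\}.$$

If $\Delta_E>0$, then $J=0$ and the minimum is at most $i^{\mu/2}$. Hence $\mathcal N(h')\lesssim\varepsilon^\mu$.

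If $\Delta_E=0$, then $T=2^{c_E(i-i_0)}$ with $i_0=L/c_E+O(n+m)$. There are two cases.

- In the exceptional case $c_E<0$ and $J=0$. Then (8) applies with $\Gamma\asymp1+n+m$, and $\mathcal N(h')\lesssim\varepsilon^\mu$.
- At a dominant endpoint, (8) applies with $\Gamma\asymp1+n+m+|L/c_E-J|$. This gives $\mathcal N(h')\lesssim\varepsilon^\mu$ for $J=\lfloor L/c_E\rfloor$, and $\mathcal N(h')\lesssim(\varepsilon\sqrt L)^\mu$ for $J=0$.

### 5.5. The term $h$ for $p<\infty$

Put $q=\rho p$. Choose $\tau\in(\rho,1)$ and put $q'=\tau p$, taking $q'\le\pi$ if $q<\pi$. For any numbers $x_l\ge0$,
$$\sum_l2^{la_D}x_l\lesssim\sup_l2^{la_D}\max\{x_l^\tau,x_l^2\}.\tag{9}$$
Indeed, let $W$ be the supremum and $y_l=W2^{-la_D}$. Then $2^{la_D}x_l\le W\min\{y_l^{1/\tau-1},y_l^{-1/2}\}$, and these minima have a bounded sum.

Let $T_v=\varepsilon\Lambda2^{c\cdot v}$, so that $H_v/\Lambda=R_v/T_v$. By (7), the number $x=h_\eta/\Lambda$ satisfies, on $Q_v$,
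$$\max\{x^\tau,x^2\}\lesssim G_v^2\min\{1,R_v/T_v\}^\tau .$$
Now use Lemma 1(a). At a point of $\Omega_i$, the resulting step function is comparable to $\varepsilon\Lambda2^{i(\nu+d/2)}\sum_l2^{la_D}x_l$, where $x_l$ is the value of $h/\Lambda$ on the cell of block $(i,l)$ containing the point. Apply (9), bound the $p$th power of the supremum by the sum of $p$th powers, and integrate. With (3) and (4) this yields
$$\mathcal N(h)^p\lesssim(\varepsilon\Lambda)^{\mu p}\sum_v2^{-p\Delta\cdot v}G_v^{2p}F(T_v,R_v),\qquad F(T,R)=\min\{T^q,\ T^{q-q'}R^{q'}\}.\tag{10}$$
The function $F$ increases with $R$ and satisfies $F(T,R)\le R^q$. Moreover, when $T$ runs over a geometric progression of fixed ratio different from $1$,
$$\sum_TF(T,R)\lesssim R^q.\tag{11}$$

Fix the coordinates of $v$ that belong to types $X\notin\mathcal A$, and let $w$ be one plus their sum. The weight $2^{-p\Delta\cdot v}$ decays exponentially in $w$. It therefore suffices to prove, for some constant $C$,
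$$\Sigma:=\sum G_v^{2p}F(T_v,R_v)\lesssim w^CL^{p\chi},\tag{12}$$
where the sum is over the remaining coordinates.

In the exceptional case $G_v^2=w$, and on each level $|v|=j$ the $T_v$ form a geometric progression. By (11), (6) and $r\le q$, we get $\Sigma\lesssim w^p\sum_j\bar R_j^q\lesssim w^p$.

In all other cases $c_X>0$ for $X\in\mathcal A$. Writing $k_v=|\log_2T_v|$, we have
$$|v|\lesssim L+w+k_v,\qquad G_v^2\lesssim w(1+k_v/L),\qquad F(T_v,R_v)\lesssim2^{-k_v\min\{q,\,q'-q\}}.$$
If $\#\mathcal A=1$, the $T_v$ form a geometric progression, so $\Sigma\lesssim w^p$.

Suppose $\#\mathcal A\ge2$. For $k\ge L$ there are $O((w+k)^3)$ triples with $k_v\le k$. Hence the terms with $k_v>L$ contribute $O(w^{p+3})$. The other terms have $G_v^2\lesssim w$ and $|v|\le N$, where $N\asymp wL$. It remains to show that
$$\sum_{|v|\le N}F(T_v,R_v)\lesssim N^{p\chi}.$$
Note that $\Delta_S-\Delta_D=1/p-\rho/\pi$. The following three cases are exhaustive.

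1. *Both $D$ and $S$ belong to $\mathcal A$.* Then $q=\pi$ and $c_D\ne c_S$. Level $j$ contributes at most $\sum_{|v|=j}R_v^\pi\le\bar R_j^q$. By Hölder's inequality and (6), $\sum_{j\le N}\bar R_j^q\lesssim N^{(1-q/r)_+}$, as required.

2. *$\mathcal A=\{E,X\}$ with $c_E\ne c_X$.* On each level the $T_v$ form a geometric progression. By (11), level $j$ contributes $O(\bar R_j^q)$, and we conclude as in case 1.

3. *$\mathcal A=\{E,X\}$ with $c_E=c_X$.* Exactly one of $\Delta_D,\Delta_S$ vanishes, so $q\ne\pi$. Now $T_v=T$ depends only on the level, geometrically, and each level has $O(N)$ triples. If $q<\pi$, Hölder's inequality gives $\sum_{|v|=j}R_v^{q'}\lesssim N^{1-q'/\pi}$. A level then contributes $O(NF(T,N^{-1/\pi}))$, and by (11) the total is $O(N^{1-q/\pi})$. If $q>\pi$, use $F(T,R)\le\min\{T^{q-\pi}R^\pi,T^{q-q'}R^{q'}\}$. A level then contributes $O(\min\{T^{q-\pi},T^{q-q'}\})$, and the total is $O(1)$.

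This proves (12), and hence $\mathcal N(h)\lesssim\varphi$.

### 5.6. The term $h$ for $p=\infty$

Here $\chi=0$ and
$$\Delta_D-\Delta_S=\rho/\pi\ge0,\qquad\Delta_S-\Delta_E=(d-1)(\mu/2+\rho/\pi).\tag{13}$$

If $d>1$, then $\mathcal A=\{E\}$ and $\Lambda=1$. With $T_v=\varepsilon2^{c\cdot v}$, the triangle inequality and (4), (6), (7) give
$$\mathcal N(h)\lesssim\varepsilon^\mu\sum_v2^{-\Delta\cdot v}\sqrt{1+m}\,\min\{T_v^\rho,T_v^{-\mu}\}\lesssim\varepsilon^\mu .$$

If $d\le1$, then $S\in\mathcal A$ and $J=0$. Also $a_X\le a_S$ and $c_X-a_X\ge c_S-a_S$ for all $X$. Apply Lemma 1(a) level by level, and then (5), (6) and (8):
$$\mathcal N(h)\lesssim\sum_j\max_{|v|=j}\varepsilon2^{a\cdot v}H_v\lesssim\sum_j\min\{\varepsilon\sqrt{1+j}\,2^{ja_S},\ 2^{-j(c_S-a_S)}\}\lesssim(\varepsilon\sqrt L)^\mu .$$

The upper bounds in Theorems 1 and 2 are proved. ∎

## 6. Proof of the lower bounds

It suffices to take $u=1$ and to work at one endpoint. Well-separated needlets are also the source of the lower bounds in [7, 19]. Here we use many levels and locations at once.

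**Proposition 1.** *Let $\mathcal V$ be a finite set of triples with distinct pairs $(i,m)$, reduced to one triple if $p=\infty$. Suppose that $0<H_v\le C\sqrt{1+m}$ and*
$$\Big\|\Big(\big\|(\varepsilon2^{c\cdot v}H_v)_{v\in\mathcal V,\,|v|=j}\big\|_{\ell_\pi}\Big)_j\Big\|_{\ell_r}\le C.$$
*Then the minimax risk is $\gtrsim\|(\varepsilon2^{a\cdot v}H_v)_{v\in\mathcal V}\|_{\ell_p}$, with a constant independent of $\varepsilon$, $\mathcal V$ and $(H_v)$.*

*Proof.* Since $\sum_m2^{-m/2}<4$, we can choose disjoint intervals $\Omega_{i,m}\subset\Omega_i$ of length $2^{-i-4-m/2}$. Let $j_1\ge j_0$ be a large constant, and attach to $v$ the level $j=|v|+j_1$.

Divide $\Omega_{i,m}$ into $2^{n+\lfloor m/2\rfloor+2}$ equal pieces. Each has length at least $2^{j_1-6}2^{-j}$. In each piece take the node of level $j$ whose cell contains the midpoint. If $j_1$ is large enough, all the intervals $U_\eta$ are disjoint. Divide the nodes attached to $v$ into $2^n$ groups $G$, each of size $2^{\lfloor m/2\rfloor+2}$.

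For each choice $\zeta$ of one node $\zeta_G$ in every group, put
$$f_\zeta=\delta_0\sum_{v\in\mathcal V}\varepsilon\sigma_{|v|+j_1}H_v\sum_{G\text{ attached to }v}\psi_{\zeta_G}.$$
By (3) and Lemma 1(c), $f_\zeta\in B$ if the constant $\delta_0$ is small.

On the band of level $j$ we have $b_k\sigma_j\lesssim1$. So, by (1), changing one $\zeta_G$ gives a Kullback–Leibler divergence $O(\delta_0^2H_v^2)$. This is at most $\frac14\log\#G$ for small $\delta_0$. Let $\zeta$ be uniformly distributed. Fano's inequality, applied conditionally on the other groups, gives $\mathbb P(\hat\zeta_G\ne\zeta_G)\ge1/4$ for every estimator $\hat\zeta$ and every $G$.

Given $\tilde f$, let $\hat\zeta$ minimize $\|\tilde f-f_\zeta\|_p$. Then $\|f_{\hat\zeta}-f_\zeta\|_p\le2\|\tilde f-f_\zeta\|_p$. For $p<\infty$, Lemma 1(b) and (3) give
$$\|f_{\hat\zeta}-f_\zeta\|_p^p\gtrsim Z:=\sum_v(\varepsilon2^{a\cdot v}H_v)^p\,2^{-n}\sum_{G\text{ attached to }v}1\{\hat\zeta_G\ne\zeta_G\}.$$
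Put $W=\sum_v(\varepsilon2^{a\cdot v}H_v)^p$. Since $Z\le W$ and $\mathbb EZ\ge W/4$, we get $\mathbb EZ^{1/p}\ge W^{1/p}/4$. For $p=\infty$, Lemma 1(b) shows that an error in one group already costs a constant times $\varepsilon2^{a\cdot v}H_v$. ∎

Below, $\mathbf e_E,\mathbf e_D,\mathbf e_S$ denote the triples $(1,0,0),(0,1,0),(0,0,1)$.

### 6.1. Proof of the lower bound in Theorem 1(i)

Choose $X\in\mathcal A$ with $a_X>0$, taking $X=S$ if $S\in\mathcal A$. Let $x$ be the largest integer with $\varepsilon\Lambda2^{xc_X}\le1$, so that $x\asymp L$. Proposition 1 with $v=x\mathbf e_X$ and $H_v=\Lambda$ gives the lower bound $(\varepsilon\Lambda)^\mu$. This settles the case $\chi=0$.

Let $\chi>0$. Then $p<\infty$ and we are not in the exceptional case. Take $\{X,Y\}=\mathcal A$ if $\#\mathcal A=2$, and $\{X,Y\}=\{S,D\}$ if $\#\mathcal A=3$. Label them so that $X\ne D$. Put $R=L^{-1/r}$ if $c_X\ne c_Y$, and $R=L^{-1/\pi}$ otherwise.

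For each integer $x\in[L/(4c_X),L/(2c_X)]$, let $y$ be the largest integer with $\varepsilon\Lambda2^{xc_X+yc_Y}\le R$. Let $\mathcal V$ consist of the triples $x\mathbf e_X+y\mathbf e_Y$, and let $H_v=\Lambda$. The pairs $(i,m)$ are distinct. Also $x,y\asymp L$, so $H_v\lesssim\sqrt{1+m}$.

We have $|v|=(1-c_X/c_Y)x+y_0+O(1)$, with $y_0$ independent of $x$. If $c_X\ne c_Y$, each level therefore contains $O(1)$ triples. If $c_X=c_Y$, the triples occupy $O(1)$ levels. In either case the norm condition of Proposition 1 holds. By (4) the resulting bound is
$$L^{1/p}(\varepsilon\Lambda)^\mu R^\rho=\varphi.\qquad∎$$

### 6.2. Proof of Theorem 1(ii)

Suppose (A1) fails, so that $a_X>0$ and $c_X\le a_X$ for some $X$. Take $v=x\mathbf e_X$ and $H_v=\varepsilon^{-1}2^{-xa_X}$, with $x$ so large that $H_v\le1$. Proposition 1 gives a constant lower bound.

Suppose (A1) holds and (A2) fails. Some $X\in\{S,E\}$ then has $a_X\le0$ and $\Delta_X\le0$, so $c_X\le0$. Moreover $p<\infty$. Indeed, if $p=\infty$, then $a_S>0$, while $a_E\le0$ forces $d<1$ and hence $\Delta_E>0$ by (13).

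*Case $c_X=0$.* Then $a_X=0$. If $X=S$, take $v=(0,0,m)$ with $m\ge\varepsilon^{-2}$, and $H_v=1/\varepsilon$. Proposition 1 gives a constant lower bound.

If $X=E$, choose for each $i$ one of the nodes $\eta_i$ attached to $(i,0,0)$ in the proof of Proposition 1. Consider the infinitely many functions $\delta_0\sigma_{i+j_1}\psi_{\eta_i}$. By (3) and Lemma 1, they lie in $B$ and their mutual distances are bounded below. Their mutual divergences are $O(\varepsilon^{-2})$. Fano's inequality, applied to sufficiently many of them, gives a constant lower bound.

*Case $c_X<0$.* Choose $Y\in\mathcal A$ with $a_Y>0$. For large $x$ and given $H,R$, let $y$ be the largest integer with $\varepsilon H2^{xc_X+yc_Y}\le R$. Put $v=x\mathbf e_X+y\mathbf e_Y$ and $H_v=H$. For the choices below $y\asymp x$, and by (4)
$$\varepsilon2^{a\cdot v}H\asymp(\varepsilon H)^\mu R^\rho2^{-x\Delta_X}.$$

- If $\Delta_X<0$, take $H=R=1$ and let $x\to\infty$.
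- If $\Delta_X=0$ and $S\in\{X,Y\}$, take $H=\sqrt x$, $R=1$ and let $x\to\infty$.
- If no choice of $X,Y$ falls under the preceding cases, then $a_E<0$ and $\Delta_E=\Delta_D=0<\Delta_S$. Since (A2) fails, $r>\rho p$. Take $X=E$, $Y=D$, $H=1$, $R=N^{-1/r}$ and all integers $x\in(N,2N]$. The levels are distinct, so Proposition 1 gives $\varepsilon^\mu N^{1/p-\rho/r}$. Let $N\to\infty$.

In each of these three situations the minimax risk is infinite. ∎

### 6.3. Proof of Theorem 2(ii)

By Theorem 1, it suffices to prove the lower bound $(\varepsilon\sqrt L)^\mu$ at a dominant endpoint with $\mu=\mu_+\wedge\mu_-$.

Choose $j$ with $\varepsilon\sqrt L\,2^{jc_E}\asymp1$. Let $\eta$ be the node of block $(j,0)$, and put $f_1=\delta_0\varepsilon\sqrt L\,\sigma_j\psi_\eta$. For a small constant $\delta_0$, Lemma 1, (1) and (3) give
$$f_1\in B,\qquad\|f_1\|_p\gtrsim(\varepsilon\sqrt L)^\mu,\qquad\mathbb E_0\Big(\frac{d\mathbb P_{f_1}}{d\mathbb P_0}\Big)^2\le\exp(C\delta_0^2L)\le\varepsilon^{-\delta/2}.$$
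By Markov's inequality, the event $\{\|\tilde f\|_p\ge\|f_1\|_p/2\}$ has $\mathbb P_0$-probability $O(\varepsilon^\delta)$. By the Cauchy–Schwarz inequality, its $\mathbb P_{f_1}$-probability is $O(\varepsilon^{\delta/4})$. Hence $\mathbb E_{f_1}\|\tilde f-f_1\|_p\ge\|f_1\|_p/4$ for small $\varepsilon$. ∎

## 7. Appendix: estimates for Jacobi needlets

### 7.1. Known facts

Let $V_n(t)=\gamma([t-1/n,t+1/n])$. We use three published results, all valid for $\alpha,\beta>-1$.

**(F1)** If $\phi\in C_c^\infty(\mathbb R)$ is even and constant near $0$, then for every $N$ and $n\ge1$,
$$\Big|\sum_k\phi(\tau_k/n)P_k(t)P_k(t')\Big|\le C_N\big(V_n(t)V_n(t')\big)^{-1/2}(1+n|t-t'|)^{-N}.$$
This is the localization theorem of [4, Theorem 3.4] and [8, §3], applied to the Jacobi operator, whose heat kernel bounds are proved in [4].

**(F2)** The $k$th zero of $P_n$, counted from either endpoint, lies at distance $(k+O(1))/n$ from it. Its Gauss weight is comparable to the value of $V_n$ at that zero [18, Theorem 8.9.1 and §15.3].

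**(F3)** For each $\delta>0$ and $n\ge1/\delta$, we have $\sum_{n\le k\le(1+\delta)n}P_k(t)^2\gtrsim1/V_n(t)$, uniformly in $t$ [11, §2.1].

Fact (F2) gives (2). By exactness of the quadrature, the operator $\sum_{\eta\in\mathbb Z_j}\langle\cdot,\psi_\eta\rangle\psi_\eta$ multiplies $P_k$ by $g_j^2(\tau_k)\le1$. This gives the inequality in (1). The sum of these operators up to level $j$ has multiplier $g_0^2(2^{-j}\tau_k)$. By (F1) these sums are uniformly bounded on $\mathbb L_1(\gamma)$, and they eventually reproduce each polynomial. This gives the expansion in (1).

Finally, (F1)–(F3), doubling and $g(1/2)=1$ give, for every $N$,
$$|\psi_\eta(t)|\lesssim\omega_\eta^{-1/2}(1+2^j|t-\eta|)^{-N},\qquad\|\psi_\eta\|_{\mathbb L_2(\gamma)}\gtrsim1\quad(j\ge j_0).\tag{14}$$

### 7.2. Proof of Lemma 1

(a) We prove the inequality with $|\psi_\eta|$ replaced by the majorant $\Psi_\eta=\omega_\eta^{-1/2}(1+2^j|t-\eta|)^{-N}$, for large $N$. For $p=\infty$ it follows from $\sum_{\eta\in\mathbb Z_j}(1+2^j|t-\eta|)^{-N}\lesssim1$.

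Let $p<\infty$, and let $\mathcal M$ be the Hardy–Littlewood maximal operator of $\gamma'$. Decomposing dyadically around $\eta$ and using doubling, we get for $\phi\ge0$
$$\int\phi\,\Psi_\eta\,d\gamma'\lesssim\omega_\eta^{-1/2}\gamma'(I_\eta)\inf_{I_\eta}\mathcal M\phi\le\omega_\eta^{-1/2}\int_{I_\eta}\mathcal M\phi\,d\gamma'.$$
Multiply by $x_\eta$ and sum. The claim follows by duality, since $\mathcal M$ is bounded on the Lebesgue space with the conjugate exponent, which lies in $(1,\infty]$.

(b) Put $W_\eta=\omega_\eta^{-1/2}\gamma'(I_\eta)^{1/p}$. By (14) there are constants $A_0$ and $\delta_1>0$ such that $\int_{U'_\eta}\psi_\eta^2\,d\gamma\gtrsim1$, where
$$U'_\eta=\{|t-\eta|\le A_02^{-j}\}\cap[\delta_12^{-j},\,1-\delta_12^{-j}].$$
Since $\psi_\eta^2\lesssim1/\omega_\eta$ and $\gamma(U'_\eta)\lesssim\omega_\eta$, we have $|\psi_\eta|\gtrsim\omega_\eta^{-1/2}$ on a subset of $U'_\eta$ of $\gamma$-measure $\gtrsim\omega_\eta$. On $U'_\eta$ we have $d\gamma'/d\gamma\asymp\gamma'(I_\eta)/\omega_\eta$. Hence $\|\psi_\eta1_{U_\eta}\|_p\gtrsim W_\eta$, uniformly in $A\ge A_0$. As the $U_\eta$ are disjoint,
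$$\Big\|\sum x_\eta\psi_\eta1_{U_\eta}\Big\|_p\gtrsim\|(x_\eta W_\eta)\|_{\ell_p}.$$

Outside $U_\eta$, (14) with exponent $N+1$ gives $|\psi_\eta|\lesssim A^{-1}\Psi_\eta$. For large $A$ the cells $I_\eta\subset U_\eta$ are disjoint, so the proof of (a) gives
$$\Big\|\sum x_\eta\psi_\eta1_{U_\eta^c}\Big\|_p\lesssim A^{-1}\|(x_\eta W_\eta)\|_{\ell_p}.$$
Taking $A$ large proves (b).

(c) Let $\eta,\eta'$ have levels $j,j'$. If $|j-j'|\ge2$, the bands are disjoint and $\langle\psi_\eta,\psi_{\eta'}\rangle=0$. Otherwise, (14) and doubling give, for every $N$,
$$(\omega_\eta/\omega_{\eta'})^{1/\pi-1/2}\,|\langle\psi_\eta,\psi_{\eta'}\rangle|\lesssim(1+2^j|\eta-\eta'|)^{-N}.$$
By (F2), for large $N$ the entries raised to the power $\min\{1,\pi\}$ have bounded row and column sums. The matrix is therefore bounded on $\ell_\pi$, and (c) follows. The same argument, applied to two needlet systems, shows that they define equivalent norms. ∎
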